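\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title[Standard LS-tableaux as values of a quasi-valuation]{Standard LS-tableaux as values of a quasi-valuation: a short proof}
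\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of M\"uller, the multihomogeneous coordinate ring of a Schubert variety has a quasi-valuation whose leaves are one-dimensional, are indexed by standard Lakshmibai-Seshadri-tableaux and are represented by standard monomials in path vectors. We give a short proof. It uses neither quantum groups nor the structure theory of Seshadri stratifications, and it does not presuppose the case of a single projective embedding.
\end{abstract}

\maketitle

\section{Introduction}

Standard monomial theory goes back to Hodge's basis of the coordinate ring of a Grassmannian. Lakshmibai, Musili and Seshadri carried it over to Schubert varieties of classical type. Littelmann treated all types: he found a character formula in terms of LS-paths and tableaux built from them (\cite{Li94}, \cite{Li96}), and he attached to each LS-path a function, its \emph{path vector}, by means of quantum groups at a root of unity \cite{Li98}.

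The Seshadri stratifications of Chiriv\`i, Fang and Littelmann \cite{CFL23} explain LS-paths as successive orders of vanishing along Schubert subvarieties (\cite{CFL22}, \cite{CFL24}). M\"uller (\cite{Mu24a}, \cite{Mu24b}) extended this to tableaux. He embeds a Schubert variety $X_\tau$ into a product $\prod_{i=1}^m\PP(V(\lambda_i))$ and prescribes the shapes of the columns by a poset $\cI$ of subsets of $\{1,\dots,m\}$. Let $R$ be the multihomogeneous coordinate ring. The main result of \cite{Mu24b} reads as follows; all terms are defined below.

\begin{maintheorem}[Theorems \ref{thm:strat}, \ref{thm:fan}, \ref{thm:smt} and Proposition \ref{prop:bij}]
Let $\cI$ be a $\tau$-standard index poset satisfying \eqref{eq:star}.
\begin{enumerate}[label=(\alph*)]
\item The defining chain poset underlies a multiprojective Seshadri stratification on $X_\tau$.
\item For every linearization of this poset, the quasi-valuation $\cV$ on $R$ has at most one-dimensional leaves and its image is the LS-fan $\LS^+$. The stratification is balanced, normal and of LS-type.
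\item The natural map $\Theta$ from $\tau$-standard LS-tableaux of type $(\ul\lambda,\cI)$ to $\LS^+$ is a degree-preserving bijection.
\item For every choice of path vectors, the standard monomial of a tableau $\ul\pi$ has the value $\Theta(\ul\pi)$, and the standard monomials form a basis of $R$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Mu24b} has three layers. The first is the general theory of \cite{CFL23} and \cite{Mu24a}. The second is a combinatorial analysis of defining chains. The third is an inductive computation of $\cV$ on path vectors, which relies on their quantum construction and on formulas from \cite{CFL22} for their powers and products. We replace each layer by one observation.

In Section~\ref{sec:val} we divide a power of a function by extremal functions until a constant is left. This yields everything we need about $\cV$. After fixing notation in Section~\ref{sec:not}, we show in Section~\ref{sec:dcp} that the defining chain poset is what one gets by repeatedly passing to a component of the zero set of an extremal function. Krull's principal ideal theorem then takes the place of the combinatorics. In Section~\ref{sec:bonds} we note that extremal functions are monomials in Bott-Samelson coordinates. This forces all values of $\cV$ into $\LS^+$, and equality follows by counting (Section~\ref{sec:fan}). The same monomials give the values of all path vectors, and also their existence (Sections~\ref{sec:path} and~\ref{sec:smt}).

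Besides textbook facts we quote four classical results, stated in Section~\ref{subsec:quoted}. Two of them, Deodhar's lemma and Littelmann's character formula, are used for the same purposes in \cite{Mu24b}. The other two are the normality of multicones over Schubert varieties and the birationality of the Bott-Samelson map. From \cite{Mu24a}, \cite{Mu24b} and the papers of Chiriv\`i, Fang and Littelmann we import only definitions.

The closest earlier work is \cite{CFL24}. For $m=1$ it determines the image of $\cV$ without quantum groups, by combining the general theory of \cite{CFL23} with the character formula, and it builds standard monomials from abstract representatives of the leaves. Section~\ref{sec:fan} follows its plan of proving one inclusion geometrically and then counting. The properties of $\cV$ in Section~\ref{sec:val} are known from \cite{CFL23}, even without our normality assumption. The normalized vanishing orders behind them go back to Samuel and Rees and were brought into this subject by Knutson \cite{Kn}. The translation between paths and lattice points appears in \cite{Ch}, \cite{CFL22} and \cite{Mu24b}. Pairing extreme terms in Bott-Samelson coordinates with monomials in root vectors is familiar from Newton-Okounkov theory (\cite{Ka}, \cite{FFL}). Path vectors and Littelmann's monomials are compared with canonical bases in \cite{CL} and \cite{Ro}. We are not aware of an earlier source for the arguments of Sections~\ref{sec:dcp} and~\ref{sec:path}.

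\section{Seshadri stratifications and their quasi-valuations}\label{sec:val}

\subsection{Definitions}
The field $\K$ is algebraically closed of characteristic zero, and $[m]=\{1,\dots,m\}$. Let $X\subseteq\prod_{i=1}^m\PP(V_i)$ be an irreducible projective variety with multicone $\hat X\subseteq\prod V_i$. The ring $R=\K[\hat X]$ is graded by $\N_0^m$.

\begin{definition}[\cite{CFL23}, \cite{Mu24a}]
Let $A$ be a finite poset. Suppose that we are given for each $p\in A$ a non-empty set $I_p\subseteq[m]$, an irreducible closed subvariety of the projection of $X$ to $\prod_{i\in I_p}\PP(V_i)$ which is smooth in codimension one, and a non-constant multihomogeneous $f_p\in R$ involving only the factors in $I_p$. Let $Y_p\subseteq\hat X$ be the multicone of this subvariety, the coordinates outside $I_p$ being zero. These data are a \textbf{multiprojective Seshadri stratification} if $\hat X$ is one of the $Y_p$, if $q\le p$ is equivalent to $Y_q\subseteq Y_p$, and if
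\begin{enumerate}[label=(S\arabic*)]
\item $Y_q$ has codimension one in $Y_p$ whenever $p$ covers $q$;
\item $f_q$ vanishes on $Y_p$ unless $q\le p$;
\item the zero set of $f_p$ in $Y_p$ is $\{0\}\cup\bigcup_{q<p}Y_q$.
\end{enumerate}
\end{definition}

In this section we assume that all $Y_p$ are normal. We adjoin to $A$ a least element $p_{-1}$ with $Y_{p_{-1}}=\{0\}$ and $I_{p_{-1}}=\varnothing$, and call the result $\hat A$. If $p$ covers $q$ in $\hat A$, then $\nu_{p,q}$ denotes the order of vanishing along the prime divisor $Y_q\subset Y_p$, and $b_{p,q}=\nu_{p,q}(f_p)\geq 1$ is the \emph{bond}.

Let $\fC$ be a maximal chain in $A$ and let $p$ cover $q$ in $\fC\cup\{p_{-1}\}$. For a rational function $g\ne0$ on $Y_p$ one defines recursively
\[
\cV_\fC(g)=\frac{\nu_{p,q}(g)}{b_{p,q}}\,e_p+\frac1{b_{p,q}}\,\cV_\fC\Big(\big(g^{b_{p,q}}/f_p^{\nu_{p,q}(g)}\big)\big|_{Y_q}\Big)\in\Q^A,
\]
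starting with the value $0$ for non-zero constants on $Y_{p_{-1}}$. Fix a \emph{linearization} $\ge^t$, that is, a total order on $A$ refining $\geq$. We order $\Q^A$ by declaring a vector positive if its \emph{leading entry}, the non-zero entry with $\ge^t$-largest index, is positive. The zero function gets the value $\infty$. Induction along $\fC$ shows:
\begin{enumerate}[label=(V\arabic*)]
\item $\cV_\fC(gg')=\cV_\fC(g)+\cV_\fC(g')$ and $\cV_\fC(f_p|_{Y_p})=e_p$. If $\nu_{p,q}(g)=0$, then $\cV_\fC(g)=\cV_\fC(g|_{Y_q})$.
\item $\cV_\fC(g)\ge^t0$ if and only if $g$ can be restricted step by step down to $Y_{p_{-1}}$ without meeting a pole. The inequality is strict if and only if the resulting constant is zero.
\end{enumerate}
Applying (V2) to quotients, we see that $\cV_\fC$ is a valuation, and that $\cV_\fC(g)=\cV_\fC(g')$ implies $\cV_\fC(g-cg')>^t\cV_\fC(g)$ for some $c\in\K$. Hence
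\[
\cV(g)=\min_\fC\cV_\fC(g)\qquad(g\in R)
\]
is a \emph{quasi-valuation}: it is invariant under non-zero scalars, $\cV(g+g')\ge^t\min(\cV(g),\cV(g'))$ and $\cV(gg')\ge^t\cV(g)+\cV(g')$. In particular, non-zero functions with distinct values are linearly independent. The \emph{leaves} are the spaces $\{\cV\ge^t a\}/\{\cV>^t a\}$.

Put $\Gamma=\cV(R\setminus\{0\})$ and $\Gamma_\fC=\Gamma\cap\Q^\fC$. The \emph{LS-lattice} $\LS_\fC$ consists of all $a\in\Q^\fC$ with
\[
\sum_{p}a_p\in\Z\qquad\text{and}\qquad b_{p,q}\sum_{p'\ge p}a_{p'}\in\Z\quad\text{whenever $p$ covers $q$ in $\fC$.}
\]
Let $\LS_\fC^+=\LS_\fC\cap\Q^\fC_{\ge0}$ and $\LS^+=\bigcup_\fC\LS_\fC^+$. The stratification is \emph{balanced} if $\Gamma$ does not depend on $\geq^t$, and \emph{normal} if $\Gamma_\fC=\Z\Gamma_\fC\cap\Q_{\ge0}^\fC$ for all $\fC$. It is \emph{of LS-type} if $\Gamma=\LS^+$ and $\deg f_p$ is a vector in $\{0,1\}^m$ depending only on $I_p$. For $a\in\Q^A$ we write $\deg a=\sum_p a_p\deg f_p$.

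\subsection{Division by extremal functions}

\begin{lemma}\label{lem:div}
Let $g\in R\setminus\{0\}$ and $a=\cV(g)$.
\begin{enumerate}[label=(\alph*)]
\item The entries of $a$ are non-negative, its support is a chain $p_1>\dots>p_k$, and $\cV_\fC(g)=a$ holds if and only if $\fC$ contains this chain.
\item There are $N\ge1$ with $Na\in\Z^A$ and $h_0,\dots,h_k\in R$, multihomogeneous if $g$ is, such that $h_0=g^N$, $h_k(0)\neq0$ and
\begin{equation}\label{eq:div}
h_{j-1}=f_{p_j}^{Na_{p_j}}\,h_j\quad\text{on }Y_{p_j}\qquad(j=1,\dots,k).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a vector $a$ with property (b), and then show that it is $\cV(g)$. Start with $N=1$ and $h_0=g$, and suppose that $h_{j-1}$ has been found. If $h_{j-1}(0)\ne0$, we stop and put $k=j-1$. Otherwise consider all $p\in A$ with $h_{j-1}|_{Y_p}\ne0$ and, if $j>1$, with $p<p_{j-1}$. Let $p_j$ be the $\ge^t$-smallest of them. Then $h_{j-1}$ vanishes on $Y_q$ for all $q<p_j$, so
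\[
c=\min\{\nu_{p_j,q}(h_{j-1})/b_{p_j,q}\mid p_j\text{ covers $q$ in }\hat A\}
\]
is positive. After raising $h_0,\dots,h_{j-1}$ to a common power and multiplying $N$ accordingly, $c$ is an integer. Put $a_{p_j}=c/N$. By (S3), the rational function $h_{j-1}/f_{p_j}^c$ on the normal variety $Y_{p_j}$ has no pole along any prime divisor. It is therefore the restriction of some $h_j\in R$, which can be taken multihomogeneous if $h_{j-1}$ is. If $q$ attains the minimum, then $h_j|_{Y_q}\ne0$, so either $h_j(0)\neq0$ or the next step is possible. The process ends because the $p_j$ decrease. All other entries of $a$ are set to zero.

Let $\fC$ be a maximal chain and let $i$ be maximal with $p_1,\dots,p_i\in\fC$. Since $h_{j-1}|_{Y_{p_j}}\neq0$ for all $j$, (V1) and \eqref{eq:div} give
\[
N\cV_\fC(g)=N\sum_{j\le i}a_{p_j}e_{p_j}+\cV_\fC(h_i|_{Y_{p_i}}),
\]
where $p_0$ stands for the greatest element of $A$. If $i=k$, the last term is zero and $\cV_\fC(g)=a$. If $i<k$, then $h_i(0)=0$. The last term then has a positive leading entry, at the smallest $q\in\fC$ with $h_i|_{Y_q}\ne0$. We have $q\le p_i$ and $q\ne p_{i+1}$, so the choice of $p_{i+1}$ gives $q>^tp_{i+1}$. Hence $\cV_\fC(g)>^ta$. This proves $a=\cV(g)$ and (a).
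\end{proof}

\begin{example}
Let $R=\K[x^2,xy,y^2]$ and $A=\{p>q\}$, with $Y_q=\{y=0\}$, $f_p=y^2$ and $f_q=x^2$. Then $b_{p,q}=2$, and $(xy)^2=f_pf_q$ gives $\cV(xy)=\frac12e_p+\frac12e_q$.
\end{example}

\begin{corollary}\label{cor:val}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The leaves of $\cV$ are at most one-dimensional.
\item If the supports of $\cV(g)$ and $\cV(g')$ lie in one chain, then $\cV(gg')=\cV(g)+\cV(g')$.
\item On $R_{\ul d}\setminus\{0\}$ the map $\cV$ takes exactly $\dim R_{\ul d}$ values, all of degree $\ul d$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\cV(g)=\cV(g')=a$ and $\fC\supseteq\supp a$. Then $\cV_\fC(g)=\cV_\fC(g')=a$, so $\cV_\fC(g-cg')>^ta$ for some $c$. Lemma~\ref{lem:div}(a) excludes $\cV(g-cg')=a$, hence $\cV(g-cg')>^ta$.

(b) If $\fC$ contains both supports, then $\cV(gg')\le^t\cV_\fC(gg')=\cV(g)+\cV(g')$.

(c) The number of values is given by (a). For $g\in R_{\ul d}$ the function $h_k$ is constant, and comparing degrees in \eqref{eq:div} gives $\deg a=\ul d$.
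\end{proof}

\section{Schubert varieties and LS-tableaux}\label{sec:not}

\subsection{Multicones}
Let $G$ be a connected, simply-connected simple group over $\K$, with a Borel subgroup $B$, a maximal torus in $B$ and Weyl group $W$. For a parabolic subgroup $P\supseteq B$, we write ``$w'\le w$ in $W/W_P$'' to compare images in the Bruhat order, and $r(\cdot)$ for the rank function of $W/W_P$.

Let $\mu$ be a dominant weight with stabilizer $W_\mu$ and parabolic subgroup $P_\mu=BW_\mu B$. Choose non-zero vectors $v_{w\mu}\in V(\mu)$ and $\ell_{w\mu}\in V(\mu)^*$ of weights $w\mu$ and $-w\mu$. The Demazure module $V(\mu)_w$ is the span of $Bv_{w\mu}$. The form $\ell_{w\mu}$ has no zero on $Bv_{w\mu}$, and it is well known that
\begin{equation}\label{eq:extremal}
\ell_{w'\mu}|_{V(\mu)_w}\ne0\iff w'\le w\text{ in }W/W_\mu.
\end{equation}

Fix dominant weights $\ul\lambda=(\lambda_1,\dots,\lambda_m)$. For $I\subseteq[m]$ let $Q_I=\bigcap_{i\in I}P_{\lambda_i}$, and put $Q=Q_{[m]}$. Let $Y(w,I)$ be the multicone over the Schubert variety of $w$ in $G/Q_I\subseteq\prod_{i\in I}\PP(V(\lambda_i))$. It consists of the points
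\begin{equation}\label{eq:points}
(t_i\,b\,v_{w'\lambda_i})_{i\in[m]},\qquad b\in B,\quad w'\le w\text{ in }W/W_{Q_I},\quad t_i\in\K,\quad t_i=0\text{ for }i\notin I.
\end{equation}
It is irreducible of dimension $r(wW_{Q_I})+|I|$, and
\begin{equation}\label{eq:incl}
Y(w',J)\subseteq Y(w,I)\iff J\subseteq I\text{ and }w'\le w\text{ in }W/W_{Q_J}.
\end{equation}

We fix $\tau\in W/W_Q$ and put $X=X_\tau$, so that $\hat X=Y(\tau,[m])$. The functions of degree $\ul d$ on $\hat X$ are the linear forms in the tensor $\bigotimes y_i^{\otimes d_i}$, $y\in\hat X$. By \eqref{eq:points}, these tensors span the Demazure module of $\tau$ in the Cartan component $V(\ul d\cdot\ul\lambda)$, where $\ul d\cdot\ul\lambda=\sum d_i\lambda_i$. Thus
\begin{equation}\label{eq:graded}
R_{\ul d}=V(\ul d\cdot\ul\lambda)_\tau^*.
\end{equation}

\subsection{The index poset and its tableaux}
Let $\cI$ be a poset of non-empty subsets of $[m]$ in which every maximal chain has $m$ elements. For $I\in\cI$ let $\ul I$ be the non-empty set of all $i\in I$ with $I\setminus\{i\}\in\cI\cup\{\varnothing\}$. As in \cite{Mu24b}, we assume throughout that
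\begin{equation}\label{eq:star}
\ul J\subseteq I\ \Longrightarrow\ J\subseteq I\qquad(I,J\in\cI).
\end{equation}
Put $e_I=\sum_{i\in\ul I}e_i\in\N_0^m$, $\lambda_I=e_I\cdot\ul\lambda$ and $P_I=P_{\lambda_I}=Q_{\ul I}$. We define
\[
A=\{(\sigma,I)\mid I\in\cI,\ \sigma\in W/W_{P_I},\ \sigma\le\tau\},\qquad f_{(\sigma,I)}=\prod_{i\in\ul I}\ell_{\sigma\lambda_i}\in R_{e_I}.
\]
Under \eqref{eq:graded}, the function $f_{(\sigma,I)}$ is $\ell_{\sigma\lambda_I}$ up to a non-zero scalar.

If $\sigma$ covers $\kappa$ in $W/W_\mu$, then $\kappa\mu-\sigma\mu=b\beta$ for a unique positive root $\beta$ and the positive integer $b=\langle\kappa\mu,\beta^\vee\rangle$. We write $b=b_\mu(\sigma,\kappa)$. It is convenient to record an LS-path by its direction at each time.

\begin{definition}
An \textbf{LS-path} of shape $\mu$ is a weakly decreasing, left-continuous step function $\pi\colon(0,1]\to W/W_\mu$ with the following property: if $\pi$ jumps at time $t$, then the two values are joined by a chain of covering relations $\sigma>\kappa$, all satisfying $t\,b_\mu(\sigma,\kappa)\in\Z$. Its weight is $\wt\pi=\int_0^1\pi(t)\mu\,dt$.

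Let $\mu_1,\dots,\mu_s$ be dominant weights fixed by $W_Q$. An \textbf{LS-tableau} of shape $(\mu_1,\dots,\mu_s)$ is a sequence $\ul\pi=(\pi_1,\dots,\pi_s)$ of LS-paths of these shapes. It is \textbf{$\tau$-standard} if the values of $\pi_1,\dots,\pi_s$, read in this order, lift to a weakly decreasing sequence in $W/W_Q$ bounded above by $\tau$. It is \textbf{of type $(\ul\lambda,\cI)$} if it comes with a sequence $I_1\supseteq\dots\supseteq I_s$ in $\cI$ such that $\mu_k=\lambda_{I_k}$. Its degree is then $e_{I_1}+\dots+e_{I_s}$.
\end{definition}

We view a tableau of type $(\ul\lambda,\cI)$ as one step function $\gamma$ on $(0,s]$, with $\gamma(k-1+t)=(\pi_k(t),I_k)$ for $t\in(0,1]$. If the tableau is $\tau$-standard, then $\gamma$ has values in $A$, and we put
\[
\Theta(\ul\pi)=\int_0^se_{\gamma(t)}\,dt\in\Q^A.
\]
So the entry of $\Theta(\ul\pi)$ at $p$ is the time that $\gamma$ spends at $p$.

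\subsection{Quoted results}\label{subsec:quoted}
For a word $s_1\cdots s_r$ in simple reflections, let $\alpha_l$ be the simple root of $s_l$, let $F_l$ be the Chevalley generator of weight $-\alpha_l$, and put
\[
u(x)=\exp(x_1F_1)\cdots\exp(x_rF_r)\in G\qquad(x\in\K^r).
\]
\begin{enumerate}[label=(R\arabic*)]
\item Schubert varieties and their multicones $Y(w,I)$ are normal (\cite{RR}, \cite{KR}).
\item \emph{Deodhar's lemma} \cite[Lemmas 11.1, 11.1$'$]{LMS}. Let $P'\subseteq P$ be parabolic subgroups, $w\in W/W_{P'}$ and $\sigma\in W/W_P$. If $\sigma$ has a lift to $W/W_{P'}$ that is $\le w$, then it has a greatest such lift.
\item If $s_1\cdots s_r$ is a reduced word for the shortest element of a coset in $W/W_P$, then $x\mapsto u(x)P$ maps $\K^r$ birationally to the Schubert variety of this coset. Indeed, $\K^r$ is an open chart of the Bott-Samelson resolution \cite[Section 2.2]{BK}.
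\item The number of $\tau$-standard LS-tableaux of shape $(\mu_1,\dots,\mu_s)$ is equal to $\dim V(\mu_1+\dots+\mu_s)_\tau$ \cite[Corollary 4]{Li96}.
\end{enumerate}

\section{The defining chain poset and the stratification}\label{sec:dcp}

Let $\cW$ be the product of the posets $\{\theta\in W/W_Q\mid\theta\le\tau\}$ and $\cI$, and let $\rho\colon\cW\to A$ be the projection $(\theta,I)\mapsto(\theta W_{P_I},I)$.

\begin{definition}[\cite{Mu24b}]
A chain in $\cW$ on which $\rho$ is injective is called a \textbf{defining chain} of its image, and this image is called a \textbf{$\tau$-standard chain}. The \textbf{defining chain poset} $D\subseteq\cW$ is the union of the defining chains of all maximal $\tau$-standard chains. Two of its elements are comparable if they lie in one of these defining chains, and then they compare as in $\cW$. The poset $\cI$ is \textbf{$\tau$-standard} if $\rho$ is injective on $D$.
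\end{definition}

In \cite{Mu24b} the map $\rho|_D$ is required to be an isomorphism onto $A$, suitably ordered. We only need its injectivity.

By a \emph{cone} we mean a subvariety $Y=Y(w,I)$ of $\hat X$ with $I\in\cI\cup\{\varnothing\}$. Its \emph{label} is $\rho(Y)=(wW_{P_I},I)\in A$, or $p_{-1}$ if $Y=\{0\}$. We abbreviate $f_{\rho(Y)}$ to $f_Y$.

\begin{lemma}\label{lem:zero}
For every cone $Y\ne\{0\}$, the zero set of $f_Y$ in $Y$ is the union of the cones $Z\subseteq Y$ with $\rho(Z)\ne\rho(Y)$. In particular, $f_Y|_Y\neq0$.
\end{lemma}

\begin{proof}
Let $Y=Y(w,I)$. By \eqref{eq:extremal}, the function $f_Y$ vanishes at the point \eqref{eq:points} if and only if $t_i=0$ for some $i\in\ul I$, or $w'\ne w$ in $W/W_{P_I}$. In the first case the point lies in the cone $Y(w,I\setminus\{i\})$, in the second case in $Y(w',I)$. Both have a label different from $\rho(Y)$. Conversely, let $Y(w',J)\subseteq Y$ be a cone with a different label. Either $J\subsetneq I$, and then $\ul I\not\subseteq J$ by \eqref{eq:star}, or $J=I$ and $w'<w$ in $W/W_{P_I}$. In both cases $f_Y$ vanishes on it.
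\end{proof}

A \emph{descent} is a chain of cones $Z_0\supset\dots\supset Z_k$ in which each $Z_{j+1}$ is an irreducible component of the zero set of $f_{Z_j}$ in $Z_j$. By Krull's theorem every step has codimension one. The labels in a descent are pairwise distinct, since $f_{Z_j}$ vanishes on all later members. A \emph{flag} is a descent from $\hat X$ to $\{0\}$, with the last member omitted. It has $\delta=\dim\hat X=r(\tau)+m$ members.

\begin{lemma}\label{lem:descent}
If a cone $Y$ contains a cone with label $p$, then it contains a greatest one, denoted by $Y^p$, and there is a descent from $Y$ to $Y^p$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:incl} and (R2). If $\rho(Y)=p$, then $Y^p=Y$. Otherwise $Y^p$ lies in a component $Z$ of the zero set of $f_Y$ in $Y$, and $Z$ is a cone, both by Lemma~\ref{lem:zero}. Since $Z^p=Y^p$, we conclude by induction on the dimension.
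\end{proof}

In particular, every descent can be continued down to $\{0\}$.

\begin{proposition}\label{prop:dcp}
The map $(\theta,I)\mapsto Y(\theta,I)$ is injective on $D$. It identifies the defining chains of the maximal $\tau$-standard chains with the flags.
\end{proposition}

\begin{proof}
On $\cW$ the map is monotone and compatible with $\rho$. It has a monotone right inverse, which sends a non-zero cone $Y(w,I)$ to $(\theta,I)$, where $\theta$ is the minimal lift of $wW_{Q_I}$. So the $\tau$-standard chains are the label sets of the chains $Z_1\supset\dots\supset Z_k$ of non-zero cones with distinct labels $p_1,\dots,p_k$. Clearly $k\le\delta$.

Given such a chain, define $Z_0'=\hat X$ and $Z_j'=(Z_{j-1}')^{p_j}\supseteq Z_j$. By Lemma~\ref{lem:descent}, the $Z_j'$ lie in a flag. Hence the maximal $\tau$-standard chains are those with $\delta$ elements. If $k=\delta$, then $Z_j=Z_j'$ for reasons of dimension, so the given chain is itself a flag.

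Finally, the function $r(\theta)+|I|$ on $\cW$ is strictly monotone with values in $[\delta]$. On a defining chain with $\delta$ elements it must therefore agree with $\dim Y(\theta,I)$. This means that $\theta$ is the minimal lift of $\theta W_{Q_I}$. So every element of $D$ is recovered from its cone by the right inverse above.
\end{proof}

\begin{example}
If $\cI$ consists of all non-empty subsets of $[m]$, then $\ul I=I$. So \eqref{eq:star} holds and each cone is determined by its label. Hence this $\cI$ is $\tau$-standard for every $\ul\lambda$ and $\tau$.
\end{example}

\emph{From now on $\cI$ is $\tau$-standard.} Every $p\in A$ is the label of a cone, and $\hat X^p$ lies in a flag. Therefore $\rho\colon D\to A$ is bijective, and $Y_p=\hat X^p$ is the only cone with label $p$ that lies in a flag. We transport the order of $D$ to $A$.

\begin{theorem}\label{thm:strat}
For $p,q\in A$ the following are equivalent:
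\begin{enumerate}[label=(\roman*)]
\item $q\le p$;
\item $Y_q\subseteq Y_p$;
\item $f_q|_{Y_p}\ne0$;
\item $Y_p$ contains a cone with label $q$.
\end{enumerate}
The cones $Y_p$ and the functions $f_p$ form a multiprojective Seshadri stratification on $X_\tau$ with underlying poset $A\cong D$ and index sets $I_{(\sigma,I)}=I$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii), with $Y_p=Y(w,I)$ and $q=(\kappa,J)$. Then $\ul J\subseteq I$, so $J\subseteq I$ by \eqref{eq:star}. Also $\kappa\le w$ in $W/W_{P_J}$ by \eqref{eq:extremal}. If $w'$ is the shortest element of $\kappa$, then $Y(w',J)$ is a cone as in (iv). Assume (iv). By Lemma~\ref{lem:descent}, some flag passes through $Y_p$ and $(Y_p)^q$. So the latter cone is $Y_q$, and (i) holds.

The strata are normal by (R1). Condition (S1) holds because comparable elements lie in a common flag, and (S2) is (iii)$\Rightarrow$(i). Condition (S3) follows from Lemma~\ref{lem:zero} and (iv)$\Rightarrow$(i), since a cone with label $q$ is contained in $Y_q$.
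\end{proof}

The proof also shows that $(\kappa,I)\le(\sigma,I)$ in $A$ if and only if $\kappa\le\sigma$ in $W/W_{P_I}$. As index sets are monotone in $p$, the two orders have the same covering relations between such elements.

\section{Bonds and LS-lattices}\label{sec:bonds}

Let $\mu$ be a dominant weight. The \emph{exponents} for $\mu$ of a word $s_1\cdots s_r$ are the integers $z_l=\langle s_{l+1}\cdots s_r\mu,\alpha_l^\vee\rangle$. They are non-negative if the word is reduced.

\begin{lemma}\label{lem:mono}
Let $w=s_1\cdots s_r$ be a word, not necessarily reduced, with non-negative exponents $z=(z_1,\dots,z_r)$ for $\mu$. Then $u(x)P_\mu$ lies in the Schubert variety of $w$ in $G/P_\mu$, and
\[
\ell_{w\mu}(u(x)v_\mu)=c\,x^z\qquad\text{for some }c\in\K^\times.
\]
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $w'=s_2\cdots s_r$ and write $u(x)v_\mu=\exp(x_1F_1)y$. The inequality $z_1\ge0$ says that $w'=s_1w\le w$ in $W/W_\mu$. So the Schubert variety of $w$ contains that of $w'$ and is stable under $\exp(x_1F_1)$. This gives the first claim.

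Only the components of $y$ with weights $w'\mu+j\alpha_1$, $j\in\Z$, can contribute to the weight $w\mu=w'\mu-z_1\alpha_1$. Those with $j<0$ vanish because $y\in V(\mu)_{w'}$. Those with $j>0$ vanish because $w'\mu+j\alpha_1$ is then longer than $\mu$. Since $F_1^{z_1}v_{w'\mu}\ne0$, it follows that $\ell_{w\mu}(u(x)v_\mu)$ is a non-zero multiple of $x_1^{z_1}\ell_{w'\mu}(y)$.
\end{proof}

\begin{lemma}\label{lem:bonds}
Let $\fC$ be a maximal chain and let $p$ cover $q$ in $\fC\cup\{p_{-1}\}$.
\begin{enumerate}[label=(\alph*)]
\item If $I_p\ne I_q$, then $b_{p,q}=1$.
\item If $p=(\sigma,I)$ and $q=(\kappa,I)$, then $b_{p,q}=b_{\lambda_I}(\sigma,\kappa)$, and there is a rational function $g$ on $Y_p$ with $\nu_{p,q}(g)=1$ and $\cV_\fC(g)=(e_p-e_q)/b_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local ring of $Y_p$ along $Y_q$ is a discrete valuation ring, hence a maximal proper subring of $\K(Y_p)$. So $\nu_{p,q}$ is the only valuation of $\K(Y_p)$ with value group $\Z$ and centre $Y_q$. Write $Y_p=Y(w,I)$.

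(a) By \eqref{eq:star} there is an $i\in\ul I\setminus I_q$. Then $Y_q\subseteq Y(w,I\setminus\{i\})\subsetneq Y_p$, so the first inclusion is an equality. The lowest degree of a function with respect to the $i$-th factor defines a valuation with this centre. Its value on $f_p$ is $1$.

(b) Write $Y_q=Y(w',I)$ and take $w,w'$ shortest in their $W_{Q_I}$-cosets. A reduced word for $w'$ arises from a reduced word $w=s_1\cdots s_r$ by deleting one letter $s_k$. By (R3), the map
\[
\varphi\colon\K^r\times\K^I\to Y_p,\qquad(x,t)\mapsto(t_i\,u(x)v_{\lambda_i})_{i\in I}
\]
is birational, and it maps the hyperplane $x_k=0$ birationally to $Y_q$. We identify the function fields via $\varphi$. Then $\nu_{p,q}$ is the order in $x_k$.

Let $z$ and $z'$ be the exponents for $\lambda_I$ of the two words, with $z_k'=0$. By Lemma~\ref{lem:mono} we have, up to non-zero scalars,
\[
f_p=t^{e_I}x^z\qquad\text{and}\qquad f_q|_{x_k=0}=t^{e_I}x^{z'}.
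\]
So $b_{p,q}=z_k$. This is $b_{\lambda_I}(\sigma,\kappa)$, because $w'\lambda_I-w\lambda_I=z_k\,s_1\cdots s_{k-1}\alpha_k$. Moreover, $z_l=z_l'$ for $l>k$, and
\[
z_l'-z_l=z_k\langle s_{l+1}\cdots s_{k-1}\alpha_k,\alpha_l^\vee\rangle\qquad\text{for }l<k.
\]
Thus $g=x^{(z-z')/z_k}$ is a Laurent monomial of order one in $x_k$. The function $g^{z_k}f_q/f_p$ restricts to a non-zero constant on $Y_q$, so (V1) gives $z_k\cV_\fC(g)=e_p-e_q$.
\end{proof}

\begin{corollary}\label{cor:lattice}
For every maximal chain $\fC$ we have $\Gamma_\fC\subseteq\LS_\fC^+$. In particular, $\Gamma\subseteq\LS^+$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:bonds}, each $\nu_{p,q}$ along $\fC$ has a uniformizer with value $e_p$ or $(e_p-e_q)/b_{p,q}$. Both vectors lie in $\LS_\fC$. A non-zero rational function on $Y_p$ is a power of this uniformizer times a function of order zero, which we may restrict to $Y_q$. By induction, all values of $\cV_\fC$ lie in $\LS_\fC$. Now apply Lemma~\ref{lem:div}(a).
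\end{proof}

\section{The fan of monoids}\label{sec:fan}

\begin{proposition}\label{prop:bij}
An LS-tableau of type $(\ul\lambda,\cI)$ is $\tau$-standard if and only if its step function $\gamma$ is a weakly decreasing function to $A$. The map $\Theta$ is a degree-preserving bijection from these tableaux onto $\LS^+$.
\end{proposition}

\begin{proof}
A weakly decreasing lift of $\gamma$ to $\cW$ gives nested cones. Their labels decrease weakly, by Theorem~\ref{thm:strat}(iv) and the maximality of the $Y_p$. Conversely, a chain in $A$ lifts to a chain in $D\subseteq\cW$. This proves the first claim. A weakly decreasing $\gamma$ is determined by the times it spends at its values, so $\Theta$ is injective. It clearly preserves degrees.

Let $a=\Theta(\ul\pi)$. At each jump of $\gamma$ at a non-integral time, insert the chain of covering relations provided by the definition of an LS-path. Extend the resulting chain in $A$ to a maximal chain $\fC$. Let $p$ cover $q$ in $\fC$ and put $t=\sum_{p'\ge p}a_{p'}$. If $t\notin\Z$, then $\gamma$ jumps at time $t$ from a value $\ge p$ to a value $\le q$. So $p>q$ belongs to the inserted chain, and $t\,b_{p,q}\in\Z$ by Lemma~\ref{lem:bonds}(b). Since also $\sum_pa_p=s$, we get $a\in\LS_\fC^+$.

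Conversely, let $a\in\LS_\fC^+$ and $s=\sum_pa_p$. Let $\gamma\colon(0,s]\to\fC$ be the weakly decreasing, left-continuous function that spends the time $a_p$ at $p$. If $\gamma$ jumps at time $t$, then $t\,b_{p,q}\in\Z$ for all covering relations of $\fC$ between the two values. By Lemma~\ref{lem:bonds}(a), the index set can only change at integral times. By Lemma~\ref{lem:bonds}(b), cutting $\gamma$ at the integers therefore gives LS-paths. They form a $\tau$-standard tableau of type $(\ul\lambda,\cI)$ with image $a$.
\end{proof}

\begin{lemma}\label{lem:shape}
A sequence $I_1\supseteq\dots\supseteq I_s$ in $\cI$ is determined by $\ul d=e_{I_1}+\dots+e_{I_s}$.
\end{lemma}

\begin{proof}
If $\ul d=0$, the sequence is empty. Otherwise let $J_1\supseteq J_2\supseteq\cdots$ be a second sequence with the same sum. Then $\ul{I_1}\subseteq\supp\ul d\subseteq J_1$, so $I_1\subseteq J_1$ by \eqref{eq:star}. By symmetry $I_1=J_1$. Remove this term and use induction.
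\end{proof}

\begin{theorem}\label{thm:fan}
For every linearization, $\cV$ has at most one-dimensional leaves and maps $R_{\ul d}\setminus\{0\}$ onto the set of elements of degree $\ul d$ in $\LS^+$. We have $\Gamma=\LS^+$ and $\Gamma_\fC=\LS_\fC^+$ for all $\fC$. The stratification is balanced, normal and of LS-type.
\end{theorem}

\begin{proof}
The claim on the leaves is Corollary~\ref{cor:val}(a). By Corollaries~\ref{cor:val}(c) and~\ref{cor:lattice} and by \eqref{eq:graded}, the set $\cV(R_{\ul d}\setminus\{0\})$ consists of $\dim V(\ul d\cdot\ul\lambda)_\tau$ elements of $\LS^+$ of degree $\ul d$. By Proposition~\ref{prop:bij}, Lemma~\ref{lem:shape} and (R4), there are no more elements of this degree in $\LS^+$. So $\Gamma=\LS^+$. This gives $\LS_\fC^+\subseteq\Gamma_\fC$, and Corollary~\ref{cor:lattice} gives the other inclusion. The last sentence now follows from the definitions.
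\end{proof}

\section{The values of path vectors}\label{sec:path}

Fix $I\in\cI$. By a \emph{column} we mean an LS-path of shape $\lambda_I$ whose values are $\le\tau$. By Section~\ref{sec:fan}, the values of $\cV$ on the non-zero elements of $R_{e_I}=V(\lambda_I)_\tau^*$ are exactly the vectors $\Theta(\pi)$, where $\pi$ is a column.

We recall Littelmann's monomials (\cite{Li98}, \cite{CFL22}). Let the column $\pi$ take the values $\sigma_1>\dots>\sigma_k$ on intervals of lengths $a_1,\dots,a_k$. Let $\mathbf s=s_1\cdots s_r$ be a reduced word for the shortest element of $\sigma_1$; we call it a \emph{word for} $\pi$. Start with $(\kappa_1,\dots,\kappa_k)=(\sigma_1,\dots,\sigma_k)$ and carry out the following step for $l=1,\dots,r$. Let $j(l)$ be maximal such that $s_l\kappa_j\le\kappa_j$ for all $j\le j(l)$. Replace $\kappa_j$ by $s_l\kappa_j$ for these $j$, and then put
\begin{equation}\label{eq:n}
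n_l=\sum_{j\le j(l)}a_j\langle\kappa_j\lambda_I,\alpha_l^\vee\rangle.
\end{equation}
All pairings in this sum are non-negative, and the step raises $\sum_ja_j\kappa_j\lambda_I$ by $n_l\alpha_l$. The sequence $(\kappa_j)$ remains weakly decreasing, because its terms up to index $j(l)+1$ are transformed by the monotone map $\kappa\mapsto\min(\kappa,s_l\kappa)$. The first term ends at the identity coset, hence so do all others. The $n_l$ are integers (the next proof shows this again), and
\[
v_{\pi,\mathbf s}=\frac{F_1^{n_1}}{n_1!}\cdots\frac{F_r^{n_r}}{n_r!}\,v_{\lambda_I}
\]
has weight $\wt\pi$. It is the coefficient of $x^n$ in $u(x)v_{\lambda_I}$, so it lies in $V(\lambda_I)_\tau$.

Write $\pi'\unrhd\pi$ if $\pi'=\pi$, or if $\pi'(t)>\pi(t)$ at the start of the first interval on which the two columns differ. For a given linearization, $\Theta(\pi')$ and $\Theta(\pi)$ compare in the same way as these two values. So $\pi'\unrhd\pi$ holds if and only if $\Theta(\pi')\ge^t\Theta(\pi)$ for all linearizations.

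\begin{definition}[\cite{CFL22}, \cite{Mu24b}]
A \textbf{path vector} for $\pi$ is an element $p_\pi\in V(\lambda_I)_\tau^*$ of weight $-\wt\pi$ such that $p_\pi(v_{\pi,\mathbf s})=1$ for some word $\mathbf s$ for $\pi$, and such that $p_\pi(v_{\pi',\mathbf s'})\ne0$ implies $\pi'\unrhd\pi$, for all columns $\pi'$ and all words $\mathbf s'$ for $\pi'$.
\end{definition}

\begin{lemma}\label{lem:dual}
Let $g\in R_{e_I}$ and let $\mathbf s$ be a word for the column $\pi$. If $\cV(g)=\Theta(\pi)$, then $g(v_{\pi,\mathbf s})\ne0$. If $\cV(g)>^t\Theta(\pi)$, then $g(v_{\pi,\mathbf s})=0$.
\end{lemma}

\begin{proof}
Let $\varphi(x)\in\hat X$ be the point with coordinates $u(x)v_{\lambda_i}$ for $i\in\ul I$ and $0$ for $i\notin\ul I$. Then $g(v_{\pi,\mathbf s})$ is the coefficient of $x^n$ in the polynomial $g\circ\varphi$.

Put $S_j=\{l\mid j\le j(l)\}$, so that $[r]=S_1\supseteq\dots\supseteq S_k$. Let $\varphi_j$ be obtained from $\varphi$ by setting the variables outside $S_j$ to zero. The subword of $\mathbf s$ indexed by $S_j$ represents $\sigma_j$, and its exponents for $\lambda_I$ are the pairings with index $j$ in \eqref{eq:n}. Extended by zeros, they form a vector $z^j\in\N_0^r$, and $n=\sum_ja_jz^j$. By Lemma~\ref{lem:mono}, the map $\varphi_j$ takes values in $Y(\sigma_j,\ul I)\subseteq Y_{(\sigma_j,I)}$.

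Now suppose $\cV(g)=\Theta(\pi)=\sum_ja_je_{(\sigma_j,I)}$. Take $h_0=g^N,\dots,h_k$ from Lemma~\ref{lem:div}; here $h_k$ is a non-zero constant. Again by Lemma~\ref{lem:mono}, the identities \eqref{eq:div} pull back to
\[
h_{j-1}\circ\varphi_j=c_j\,x^{Na_jz^j}\,(h_j\circ\varphi_j),\qquad c_j\in\K^\times.
\]
Order the monomials lexicographically, comparing first the exponents in $S_1\setminus S_2$, then those in $S_2\setminus S_3$, and so on, and those in $S_k$ last. If $h_j\circ\varphi_{j+1}\ne0$, then $h_j\circ\varphi_j$ and $h_j\circ\varphi_{j+1}$ have the same smallest monomial. By descending induction on $j$, the polynomial $h_{j-1}\circ\varphi_j$ is non-zero and its smallest monomial has the exponent $N\sum_{i\ge j}a_iz^i$. For $j=1$ this says that the smallest monomial of $(g\circ\varphi)^N$ is $x^{Nn}$. So the smallest monomial of $g\circ\varphi$ is $x^n$, which proves the first claim.

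If $\cV(g)>^t\Theta(\pi)$, choose $g'\in R_{e_I}$ with $\cV(g')=\Theta(\pi)$. For all $c\in\K$ we have $\cV(g'+cg)=\Theta(\pi)$, hence $g'(v_{\pi,\mathbf s})+c\,g(v_{\pi,\mathbf s})\ne0$. This forces $g(v_{\pi,\mathbf s})=0$.
\end{proof}

\begin{proposition}\label{prop:path}
Every column $\pi$ has a path vector. Every path vector for $\pi$ satisfies $\cV(p_\pi)=\Theta(\pi)$ for all linearizations.
\end{proposition}

\begin{proof}
Let $p_\pi$ be a path vector and $\cV(p_\pi)=\Theta(\pi')$. The first claim of Lemma~\ref{lem:dual} gives $\pi'\unrhd\pi$, so $\cV(p_\pi)\ge^t\Theta(\pi)$. The second claim excludes strict inequality.

For the existence, fix one word for each column $\pi$ and let $v_\pi$ be the corresponding vector. By Lemma~\ref{lem:dual}, these vectors pair with a system of representatives of the leaves in $R_{e_I}$ by an invertible triangular matrix. So they form a basis of $V(\lambda_I)_\tau$. Let $(p_\pi)$ be the dual basis; then $p_\pi$ has weight $-\wt\pi$. For any linearization, $\cV(p_\pi)=\Theta(\pi')$ implies $p_\pi(v_{\pi'})\ne0$, so $\cV(p_\pi)=\Theta(\pi)$. By the second claim of the lemma, $p_\pi(v_{\pi',\mathbf s'})\ne0$ therefore implies $\Theta(\pi')\ge^t\Theta(\pi)$ for all linearizations, that is, $\pi'\unrhd\pi$.
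\end{proof}

\section{The standard monomial basis}\label{sec:smt}

Choose a path vector for each $I\in\cI$ and each column of shape $\lambda_I$. The \emph{standard monomials} are the products $p_{\ul\pi}=p_{\pi_1}\cdots p_{\pi_s}$, where $\ul\pi$ is a $\tau$-standard LS-tableau of type $(\ul\lambda,\cI)$. By Proposition~\ref{prop:bij}, this is the same as the condition $\min\supp\Theta(\pi_k)\ge\max\supp\Theta(\pi_{k+1})$ for all $k<s$, which is used in \cite{Mu24b}.

\begin{theorem}\label{thm:smt}
Every standard monomial satisfies $\cV(p_{\ul\pi})=\Theta(\ul\pi)$ for all linearizations. The standard monomials of degree $\ul d$ form a basis of $R_{\ul d}=V(\ul d\cdot\ul\lambda)_\tau^*$.
\end{theorem}

\begin{proof}
The supports of the vectors $\Theta(\pi_k)$ lie in one chain. Proposition~\ref{prop:path} and Corollary~\ref{cor:val}(b) therefore give $\cV(p_{\ul\pi})=\sum_k\Theta(\pi_k)=\Theta(\ul\pi)$. By Proposition~\ref{prop:bij} and Theorem~\ref{thm:fan}, the standard monomials of degree $\ul d$ take each of the $\dim R_{\ul d}$ values of $\cV$ on $R_{\ul d}\setminus\{0\}$ exactly once. So they form a basis.
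\end{proof}

\begin{thebibliography}{CFL24}

\bibitem[BK]{BK} M.~Brion, S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CL]{CL} P.~Caldero, P.~Littelmann, \emph{Adapted algebras and standard monomials}, arXiv:math/0201026.

\bibitem[Ch]{Ch} R.~Chiriv\`i, \emph{LS algebras and application to Schubert varieties}, Transform. Groups 5 (2000).

\bibitem[CFL22]{CFL22} R.~Chiriv\`i, X.~Fang, P.~Littelmann, \emph{Seshadri stratification for Schubert varieties and standard monomial theory}, Proc. Indian Acad. Sci. Math. Sci. 132 (2022).

\bibitem[CFL23]{CFL23} R.~Chiriv\`i, X.~Fang, P.~Littelmann, \emph{Seshadri stratifications and standard monomial theory}, Invent. Math. 234 (2023); arXiv:2112.03776.

\bibitem[CFL24]{CFL24} R.~Chiriv\`i, X.~Fang, P.~Littelmann, \emph{Seshadri stratifications and Schubert varieties: a geometric construction of a standard monomial theory}, Pure Appl. Math. Q. 20 (2024); arXiv:2207.08904.

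\bibitem[FFL]{FFL} X.~Fang, G.~Fourier, P.~Littelmann, \emph{Essential bases and toric degenerations arising from birational sequences}, Adv. Math. 312 (2017).

\bibitem[Ka]{Ka} K.~Kaveh, \emph{Crystal bases and Newton-Okounkov bodies}, Duke Math. J. 164 (2015).

\bibitem[KR]{KR} G.~Kempf, A.~Ramanathan, \emph{Multi-cones over Schubert varieties}, Invent. Math. 87 (1987).

\bibitem[Kn]{Kn} A.~Knutson, \emph{Balanced normal cones and Fulton-MacPherson's intersection theory}, Pure Appl. Math. Q. 2 (2006).

\bibitem[LMS]{LMS} V.~Lakshmibai, C.~Musili, C.~S.~Seshadri, \emph{Geometry of $G/P$, IV}, Proc. Indian Acad. Sci. Sect. A 88 (1979).

\bibitem[Li94]{Li94} P.~Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras}, Invent. Math. 116 (1994).

\bibitem[Li96]{Li96} P.~Littelmann, \emph{A plactic algebra for semisimple Lie algebras}, Adv. Math. 124 (1996).

\bibitem[Li98]{Li98} P.~Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac-Moody algebras}, J. Amer. Math. Soc. 11 (1998).

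\bibitem[M\"u24a]{Mu24a} H.~M\"uller, \emph{Multiprojective Seshadri stratifications and Young-tableaux}, arXiv:2408.16630.

\bibitem[M\"u24b]{Mu24b} H.~M\"uller, \emph{Multiprojective Seshadri stratifications for Schubert varieties and standard monomial theory}, arXiv:2409.11488.

\bibitem[RR]{RR} S.~Ramanan, A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. 79 (1985).

\bibitem[R\"o]{Ro} F.~R\"ohrich, \emph{Base change between canonical basis and path basis}, arXiv:2611.05183.

\end{thebibliography}

\end{document}
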